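\documentclass[oneside]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{assumption}[equation]{Assumption}
\newtheorem{fact}[equation]{Fact}
\newtheorem*{notation*}{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\lab}{label}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
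\newcommand{\addN}{\add(\mathcal N)}
\newcommand{\covN}{\cov(\mathcal N)}
\newcommand{\addM}{\add(\mathcal M)}
\newcommand{\covM}{\cov(\mathcal M)}
\newcommand{\nonM}{\non(\mathcal M)}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cont}{2^{\aleph_0}}
\newcommand{\A}{\mathbb A}
\newcommand{\res}{\mathord{\upharpoonright}}

\subjclass[2020]{03E17, 03E35}
\keywords{Set theory of the reals, meager ideal, singular cardinals, finitely additive measures}
\title[A singular $\nonM$ below $\covM$]{The uniformity of the meager ideal can be singular below its covering number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $\nonM$ can be singular and smaller than $\covM$.
For example, a ccc forcing over a model of GCH gives
\[
\addN=\aleph_2<\bb=\aleph_3<\covN=\aleph_\omega<\nonM=\aleph_{\omega_3}<\covM.
\]
This answers two questions of Cardona, Mej\'ia and Uribe-Zapata.
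More generally, we determine which values, regular or singular, the cardinals
$\bb$, $\covN$ and $\nonM$ can take together when $\nonM<\covM=\cont$.
\end{abstract}

\maketitle

\section*{Introduction}

Our notation for the cardinals in Figure~\ref{fig} is that of~\cite{BJ}.
Stronger conditions are smaller, and FS stands for finite support.

\begin{figure}[h]
\[
\xymatrix@=2.5ex{
& \covN\ar[r] & \nonM\ar[r] & \cof(\mathcal M)\ar[r] & \cof(\mathcal N)\ar[r] & \cont\\
& & \bb\ar[r]\ar[u] & \mathfrak d\ar[u] \\
\aleph_1\ar[r] & \addN\ar[r]\ar[uu] & \addM\ar[r]\ar[u] & \covM\ar[r]\ar[u] & \non(\mathcal N)\ar[uu]
}
\]
\caption{\label{fig}Cicho\'n's diagram.}
\end{figure}

The cardinals $\addN$, $\bb$ and $\addM=\min(\bb,\covM)$ are regular.
The remaining two on the left, $\covN$ and $\nonM$, can be singular.
ZFC proves the following about cofinalities:
\begin{enumerate}[(Z1)]
\item $\addM\le\cf(\nonM)$.
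\item If $\covN\le\bb$, then $\cf(\covN)>\omega$.
\item If $\covM=\cont$, then $\nonM\le\cf(\cont)$.
\end{enumerate}
(Z1) is immediate from the definitions, and (Z2) is a theorem of
Bartoszy\'nski~\cite{Ba}, see~\cite[Sec.~5.1]{BJ}.
For (Z3), write the family of Borel meager sets as an increasing union of
$\cf(\cont)$ smaller families, and pick a real avoiding each of them.

\medskip
\textbf{As for $\nonM$,} singular values have been obtained with large measure
algebras (see~\cite[Sec.~5]{GKMS}) and with products of creature
forcings~\cite{FGKS}. In these models $\covM=\aleph_1$.
Cardona, Mej\'ia and Uribe-Zapata point out that no way was known to make $\nonM$
singular by an FS iteration. In~\cite[Question~12.3]{CMU} they ask whether a singular
$\nonM$ can be smaller than $\covM$, and whether the cardinals on the left can at the
same time be pairwise different.

\medskip
\textbf{As for $\covN$,} Shelah~\cite{Sh} showed that its cofinality can be countable.
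In~\cite{CMU} this is combined with a separation of the left side, but only
with $\nonM\le\covN^+$. Question~12.2 there asks whether the left side can be separated
with $\covN$ singular and $\covN^+<\nonM$.

\medskip
We answer both questions positively. Theorem~\ref{thm:main} gives a ccc forcing for
\begin{equation}\tag{$*$}\label{eq:goal}
\addN=\lambda_1,\quad \bb=\lambda_2,\quad \covN=\lambda_3,\quad
\nonM=\lambda_4,\quad \covM=\cont=\lambda_5 .
\end{equation}
Over GCH, it applies to all cardinals with $\lambda_4<\lambda_5$ that respect the
diagram, the regularity of $\addN$ and $\bb$, and (Z1)--(Z3), except for one case
which we leave open: $\omega<\cf(\lambda_3)<\lambda_1$ together with
$\lambda_3<\lambda_2$. This case does not arise if $\lambda_1=\aleph_1$. So for the other
cardinals in~\eqref{eq:goal} the list of restrictions is complete
(Corollary~\ref{cor:all}).

Here is the obstacle. To get $\nonM\ge\lambda_4$, we add eventually different reals over
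models of size ${<}\lambda_4$. For regular $\lambda_4$, a counting argument shows that
$\lambda_4$ Cohen reals remain nonmeager. For singular $\lambda_4$, already
$\cf(\lambda_4)$ of these models contain all those Cohen reals between them, and we also
have to force over a model containing the corresponding $\cf(\lambda_4)$ generics.
We must show that the new generic does not inherit the effect of all the old ones.

Our tool is the method of interval FAM-limits (FAM: finitely additive measure), by which
Kellner, Shelah and T\u{a}nasie~\cite{KST} keep $\bb$ below $\covN$. They take a
$\Delta$-system of conditions following a ``guardrail'', and build a limit condition which
forces that a large proportion of the system is in the generic filter.
We use the method in a different way:
\begin{itemize}
\item Every iterand is a product of many copies of one forcing. A $\Delta$-system
then arises from a \emph{single} condition $p$, by permuting copies.
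\item For most Cohen coordinates, the limit of this system \emph{does not change} when
we strengthen $p$ at that coordinate. So one condition serves as the limit for all the
(mutually incompatible) strengthenings. This keeps $\nonM$ small.
\item In place of the creature forcing of~\cite{KST} we use a $\sigma$-centered
eventually different forcing, whose limits have arbitrarily small error.
This keeps $\covN$ small, also in countable cofinality.
\end{itemize}

Several ingredients are taken from earlier work. FAM-limits go back to~\cite{Sh}, and
their ultrafilter version to~\cite{GMS}. Non-transitive memory, and permutations of
coordinates as a means of handling it, also occur in~\cite{Sh}.
Section~\ref{ss:above} adapts Shelah's analysis of the possible values of a new real
(the ``anti-Bendixson'' argument of~\cite{CMU}). Definition~\ref{def:weight} is a local
form of Kelley's intersection number~\cite{Ke}, which was brought into this subject
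in~\cite{CMU}. Our eventually different forcing is a variant of Miller's~\cite{Mi};
slaloms of growing width are used in a similar way in~\cite{KO}.

\section{Interval FAM-limits and the five forcings}

\subsection{FAM-limits in a product}

A \emph{FAM} is a finitely additive probability measure on $\mathcal P(\omega)$ that
vanishes on finite sets.

\begin{notation*}
Split $\omega$ into consecutive intervals $I_k$ with $|I_k|=(2^k)!$.
For $Y\subseteq\omega$ and a FAM $\Xi$, set
\[
\fr_k(Y)=\frac{|Y\cap I_k|}{|I_k|}\qquad\text{and}\qquad
\hat\Xi(Y)=\int \fr_k(Y)\,d\Xi(k).
\]
Then $\hat\Xi$ is a FAM. If $\Xi^+$ is a FAM extending $\Xi$ in a larger model,
then $\hat\Xi^+$ extends $\hat\Xi$.
\end{notation*}

\begin{fact}\label{fact:HB}
Let $(f_i,z_i)_{i\in I}$ be pairs of a bounded function on $\omega$ and a real.
Assume $\sup_k\sum_i v_if_i(k)\ge\sum_i v_iz_i$ for all finitely supported families of
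rationals $v_i\ge0$. Then some finitely additive probability measure on
$\mathcal P(\omega)$ satisfies $\int f_i\ge z_i$ for all $i$.
\end{fact}

\begin{proof}
By continuity the assumption holds for real $v_i\ge0$. So
\[
\rho(f)=\inf_{\bar v}\Big(\sup\big(f+\textstyle\sum_i v_if_i\big)-\sum_i v_iz_i\Big)
\]
is sublinear, with $\inf f\le\rho(f)\le\sup f$ and $\rho(-f_i)\le -z_i$.
Take a linear functional below $\rho$, by the Hahn--Banach theorem.
\end{proof}

\begin{definition}\label{def:weight}
A \emph{weight} on a forcing $A$ is a function $w:A\times A\to[0,1]$ such that
$w(a,b)=1$ whenever $a\le b$, and such that for all $a,b_0,\dots,b_{n-1}\in A$ and
rationals $v_i\ge0$ there is $a'\le a$ with
\begin{equation}\label{eq:weight}
\sum_{i:\,a'\le b_i}v_i\ \ge\ \sum_{i<n}v_i\,w(a,b_i).
\end{equation}
Given a FAM $\Xi$, we call $a$ an \emph{$\epsilon$-limit} of $(b_\ell)_{\ell\in\omega}$ if
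\[
\int w(a',b_\ell)\,d\hat\Xi(\ell)\ge1-\epsilon\quad\text{for all }a'\le a.
\]
\end{definition}

The value of a constant sequence is a $0$-limit of it.
In the next lemma, $h$ plays the role of the guardrail.

\begin{lemma}\label{lem:extension}
Let $A$ be a forcing with a weight, $\Xi$ a FAM, and $h:J\to A$ a function.
Let $Q$ be the FS product of copies of $A$ indexed by $J$, and let $G(j)$ be the generic
filter on the $j$-th copy. Then $Q$ forces that some FAM $\Xi^+$ extending $\Xi$
satisfies the following, for all sequences in the ground model:
\begin{enumerate}[(a)]
\item If the $j_\ell\in J$ are pairwise distinct and $w(h(j_\ell),b_\ell)\ge1-\epsilon$
for all $\ell$, then $\hat\Xi^+(\{\ell:\,b_\ell\in G(j_\ell)\})\ge1-\epsilon$.
\item If $G(j)$ contains an $\epsilon$-limit of $(b_\ell)_{\ell\in\omega}$,
then $\hat\Xi^+(\{\ell:\,b_\ell\in G(j)\})\ge1-\epsilon$.
\end{enumerate}
\end{lemma}

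\begin{proof}
Each instance of (a) or (b) requires $\int\fr_k(Y)\,d\Xi^+\ge1-\epsilon$ for a set of the form
$Y=\{\ell:\,b_\ell\in G(j_\ell)\}$, where $j_\ell$ is constant in case (b).
We add the requirements $\Xi^+(B)\ge\Xi(B)$ for all $B\subseteq\omega$ in the ground model,
and verify the assumption of Fact~\ref{fact:HB} by a density argument.

Fix finitely many instances $(j^i_\ell,b^i_\ell)_{\ell\in\omega}$, with errors
$\epsilon_i$ and associated sets $Y_i$. Fix rationals $v_i\ge0$, a bounded function $g$ on
$\omega$ in the ground model (accounting for the sets $B$), and $\eta>0$.
Let $r\in Q$ be below the limits that occur in the instances of~(b), at the respective
coordinates. It suffices to find $k$ and $r'\le r$ forcing
\begin{equation}\label{eq:dense}
g(k)+\sum_i v_i\fr_k(Y_i)\ \ge\ \int g\,d\Xi+\sum_i v_i(1-\epsilon_i)-\eta.
\end{equation}
Set $r^*(j)=r(j)$ for $j\in\dom(r)$, and $r^*(j)=h(j)$ otherwise.
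Let $u_i(\ell)=w(r^*(j^i_\ell),b^i_\ell)$. Then $\int u_i\,d\hat\Xi\ge1-\epsilon_i$:
in case (a) because $j^i_\ell\notin\dom(r)$ for almost all $\ell$, and in case (b) by the
definition of a limit. So for some $k$ the number
\[
g(k)+\sum_i\sum_{\ell\in I_k}\frac{v_i}{|I_k|}\,u_i(\ell)
\]
is at least the right side of~\eqref{eq:dense}.
For each of the finitely many $j$ of the form $j^i_\ell$ with $\ell\in I_k$,
apply~\eqref{eq:weight} to $r^*(j)$ and the $b^i_\ell$ with $\ell\in I_k$ and $j^i_\ell=j$,
using the coefficients $v_i/|I_k|$. Let $r'(j)$ be the resulting condition, and let $r'$
agree with $r$ elsewhere. Then $r'$ forces~\eqref{eq:dense}.
\end{proof}

\subsection{The five forcings}

\begin{definition}\label{def:forcings}
Every condition below has a first component $s$, its \emph{trunk}.
When comparing trunks $s\subseteq t$, ``new $n$'' means $|s|\le n<|t|$.
\begin{enumerate}
\item[0.] $\A_0=\omega^{<\omega}$ is Cohen forcing.
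\item[1.] $\A_1$ (localization) consists of the pairs $(s,F)$, where $s$ is a finite sequence
with $s(n)\in[\omega]^{\le n}$, and $F\subseteq\omega^\omega$ has size ${\le}|s|$.
We set $(t,F')\le(s,F)$ if $t\supseteq s$, $F'\supseteq F$, and $f(n)\in t(n)$ for all
$f\in F$ and new $n$.
\item[2.] $\A_2$ (Hechler) is $\omega^{<\omega}\times\omega^\omega$.
We set $(t,g)\le(s,f)$ if $t\supseteq s$, $g\ge f$, and $t(n)\ge f(n)$ for new $n$.
\item[3.] $\A_3$ (random) consists of the triples $(s,\epsilon,B)$, where
$s\in2^{<\omega}$, $\epsilon\in(0,\frac12]$ is rational, and $B\subseteq[s]$ is a (coded)
Borel set with $\Leb(B)\ge(1-\epsilon)\Leb([s])$.
The order is inclusion of the sets $B$ modulo null sets.
\item[4.] $\A_4$ (eventually different) consists of the triples $(s,k,\phi)$, where
$s\in\omega^{<\omega}$, $k\in\omega$, and $\phi(n)\subseteq\omega$ has size
${\le}2^{k(n+1)}$ for each $n\in\omega$. We set $(t,k',\psi)\le(s,k,\phi)$ if
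$t\supseteq s$, $\psi(n)\supseteq\phi(n)$ for all $n$, and $t(n)\notin\phi(n)$ for new $n$.
\end{enumerate}
The \emph{head} of a condition is $(s,\epsilon)$ in $\A_3$, $(s,k)$ in $\A_4$, and the trunk
otherwise. Its \emph{loss} is $\epsilon$ in $\A_3$, and $0$ otherwise.
\end{definition}

We code all conditions by reals. All five forcings are $\sigma$-linked.
In $\A_2$ and $\A_4$, finitely many conditions with the same trunk have a common extension
with that trunk. We use the following weights.
\begin{itemize}
\item In $\A_0$ and $\A_1$: $w(a,b)=1$ if $a\le b$, and $0$ otherwise.
\item In $\A_2$ and $\A_4$: $w(a,b)=1$ if $b$ has an extension with the same trunk as $a$,
and $0$ otherwise.
\item In $\A_3$: $w(a,b)=\Leb(B_a\cap B_b)/\Leb(B_a)$, where $B_a$ is the Borel set of $a$.
\end{itemize}
Property~\eqref{eq:weight} is clear in the first two cases.
In $\A_3$, its right side is the mean of $\sum_i v_i1_{B_{b_i}}$ on $B_a$.
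This function is at least its mean on some non-null piece of the partition of $B_a$
generated by the sets $B_{b_i}$. By the Lebesgue density theorem, that piece contains the
set of some condition.

\begin{lemma}\label{lem:limits}
Fix a FAM $\Xi$.
\begin{enumerate}[(a)]
\item A sequence in $\A_3$ with constant head $(s,\epsilon)$ has a $2\epsilon$-limit with
head $(s,\frac12)$.
\item For every $e\in\omega$, a sequence in $\A_4$ with constant head $(s,k)$ has a
$2^{-e}$-limit with head $(s,k+e+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $b_\ell=(s,\epsilon,B_\ell)$. The set function
$\nu(C)=\int\Leb(C\cap B_\ell)\,d\hat\Xi(\ell)$ is finitely additive and bounded by $\Leb$.
So it is a measure, with a density $0\le f\le1$, and
$\int_{[s]}(1-f)\le\epsilon\Leb([s])$. By Markov's inequality,
$B=\{x\in[s]:\,f(x)\ge1-2\epsilon\}$ has measure at least $\frac12\Leb([s])$.
If $a'\le(s,\frac12,B)$, then
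$\int w(a',b_\ell)\,d\hat\Xi=\nu(B_{a'})/\Leb(B_{a'})\ge1-2\epsilon$.

(b) Let $b_\ell=(s,k,\phi_\ell)$, and set
\[
\phi(n)=\big\{m\in\omega:\ \hat\Xi(\{\ell:\,m\in\phi_\ell(n)\})>2^{-e-n-1}\big\}.
\]
Then $|\phi(n)|\le2^{k(n+1)}\cdot2^{e+n+1}\le2^{(k+e+1)(n+1)}$.
Let $a'\le(s,k+e+1,\phi)$ have trunk $t$. We have $w(a',b_\ell)=1$ unless
$t(n)\in\phi_\ell(n)$ for one of the finitely many new $n$. As $t(n)\notin\phi(n)$, the set
of these $\ell$ has measure at most $\sum_n2^{-e-n-1}=2^{-e}$.
\end{proof}

In (b), unlike (a), the error can be chosen after the sequence is given.
We will need this in Section~\ref{ss:above}.

\section{An iteration with many automorphisms}

\subsection{The forcing $P$}

\begin{assumption}\label{asm}
From now on, $\lambda_1,\dots,\lambda_5$ are uncountable cardinals such that
\begin{itemize}
\item $\lambda_1$ and $\lambda_2$ are regular, and $\lambda_1\le\lambda_2\le\cf(\lambda_4)$,
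\item $\lambda_1\le\lambda_3\le\lambda_4<\lambda_5=\lambda_5^{<\lambda_4}$.
\end{itemize}
\end{assumption}

Set $\delta=\lambda_5+\lambda_5$. By K\"onig's theorem, $\cf(\delta)\ge\lambda_4$.
Let $S^0=\lambda_5$, and split $\delta\setminus\lambda_5$ into sets $S^1,\dots,S^4$ of size
$\lambda_5$. The elements of $S^i$ are the stages of \emph{type} $i$.
For uniformity of notation, set $\lambda_0=\lambda_1$. Fix a large regular $\chi$.

A \emph{real name} for a ccc forcing is a countable set of pairs $(\check n,p)$, where
$n\in\omega$ and $p$ is a condition. Every real of the extension has such a name.

\begin{construction}\label{constr}
By induction we define an FS ccc iteration $(P_\alpha)_{\alpha\le\delta}$ and
$P_\alpha$-names $\Xi_\alpha$ for FAMs, each extending the previous ones.
We write $G_\alpha$ for the generic filter and $V_\alpha$ for $V[G_\alpha]$.
Start with any FAM $\Xi_0$. At a limit, let $\Xi_\alpha$ be any FAM extending the union of
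the previous ones. At a stage $\alpha$ of type $i$ we proceed as follows.
\begin{enumerate}[(1)]
\item Choose $N_\alpha\prec H(\chi)$ of size ${<}\lambda_i$ that has the construction so far
(including $P_\alpha$ and $\Xi_\alpha$) as an element, and such that
$N_\alpha\cap\lambda_1$ is an ordinal. Hence
\begin{equation}\label{eq:subset}
\text{every element of $N_\alpha$ of size ${<}\lambda_1$ is a subset of $N_\alpha$.}
\end{equation}
\item $X_\alpha$ is the set of those real $P_\alpha$-names $a\in N_\alpha$ for which the
empty condition forces $a\in\A_i$ and decides the head of $a$.
\item For $a\in X_\alpha$, let $\lab(a)$ be the name $a$ itself if $i=1$, and the trunk of
$a$ otherwise. The \emph{coordinates of stage $\alpha$} are the elements of
\[
J_\alpha=\{\alpha\}\times\{\lab(a):\,a\in X_\alpha\}\times\omega .
\]
We call the last two components the \emph{label} and the \emph{number} of the coordinate.
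Note that $|J_\alpha|<\lambda_1$.
\item In $V_\alpha$, let $A_\alpha$ be the set of values of the names in $X_\alpha$,
ordered as in $\A_i$. The iterand $Q_\alpha$ is the FS product of copies of $A_\alpha$
indexed by $J_\alpha$.
\item In $V_\alpha$, define $h_\alpha:J_\alpha\to A_\alpha$. For a coordinate $d$ with label
$u$, let $h_\alpha(d)$ be the value of the name $u$ if $i=1$, the condition
$(u,\frac12,[u])$ if $i=3$, and some condition with trunk $u$ otherwise.
Let $\Xi_{\alpha+1}$ be given by Lemma~\ref{lem:extension} for $A_\alpha$, $\Xi_\alpha$
and $h_\alpha$.
\end{enumerate}
We represent $P_\beta$ as the set of finite functions $p$ on coordinates of stages
${<}\beta$, such that $p(d)\in X_\alpha$ if $d$ has stage $\alpha$.
Here $q\le p$ if $\dom(q)\supseteq\dom(p)$ and $q\res\alpha\Vdash q(d)\le p(d)$ for
each $d\in\dom(p)$, where $\alpha$ is the stage of $d$ and $q\res\alpha$ is the restriction
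of $q$ to the stages below $\alpha$.

Set $P=P_\delta$. We choose the models in (1) so that, for $i=1,\dots,4$,
\begin{equation}\label{eq:book}
\parbox{0.8\textwidth}{every set of fewer than $\lambda_i$ real $P$-names consists, for some
$\alpha\in S^i$, of $P_\alpha$-names that lie in $N_\alpha$.}
\end{equation}
\end{construction}

Let us check that this can be done.
Every subset of $H(\chi)$ of size ${<}\lambda_i$ is contained in a model as in (1): use
regularity if $\lambda_i=\lambda_1$, and include all of $\lambda_1$ otherwise.
We have $|P_\alpha|\le\lambda_5$, so there are at most $\lambda_5$ sets of fewer than
$\lambda_4$ real $P_\alpha$-names. Since $\cf(\delta)\ge\lambda_4$, standard bookkeeping
gives~\eqref{eq:book}.

Given a head, any name for a condition can be changed to take a default value whenever it
does not have that head. Therefore $A_\alpha=\A_i\cap N_\alpha[G_\alpha]$.
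As $N_\alpha[G_\alpha]\prec H(\chi)^{V_\alpha}$, compatibility in $A_\alpha$ is the same as in
$\A_i$, and $w$ restricts to a weight on $A_\alpha$. So $A_\alpha$ is $\sigma$-linked,
$Q_\alpha$ is ccc, and Lemma~\ref{lem:extension} applies.
Clearly $P_{\alpha+1}$ is dense in $P_\alpha*Q_\alpha$.

\begin{notation*}
For $\gamma<\lambda_5$, let $d_\gamma$ be the coordinate $(\gamma,\langle\rangle,0)$, and let
$c_\gamma\in\omega^\omega$ be the Cohen real added there.
For $p\in P$, $\loss(p)$ is the sum of the losses of its entries.
We call $p$ \emph{ready for $\gamma$} if $d_\gamma\in\dom(p)$ and $\loss(p)\le\frac18$.
\end{notation*}

\begin{lemma}
For $\gamma<\lambda_5$ and $\gamma<\beta\le\delta$, the conditions ready for $\gamma$ are
dense in $P_\beta$.
\end{lemma}

\begin{proof}
We show by induction on $\beta$ that, for all $\epsilon>0$, the conditions of loss
${<}\epsilon$ are dense. Only the step from $\alpha\in S^3$ to $\alpha+1$ needs an argument.
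By the Lebesgue density theorem in $N_\alpha[G_\alpha]$, the finitely many entries of $p$ at
stage $\alpha$ have extensions of total loss ${<}\epsilon/2$. Strengthen $p\res\alpha$ to
decide names in $X_\alpha$ for them, and apply the induction hypothesis with $\epsilon/2$.
\end{proof}

\begin{lemma}\label{lem:large}
$P$ forces $\addN\ge\lambda_1$, $\bb\ge\lambda_2$, $\covN\ge\lambda_3$, $\nonM\ge\lambda_4$
and $\cont\le\lambda_5$.
\end{lemma}

\begin{proof}
Let $\alpha\in S^i$ and $M=N_\alpha[G_\alpha]$. The usual density arguments work inside $M$.
So a copy of $A_\alpha$ adds, for $i=1,2,3,4$ respectively:
a slalom of width $n$ that eventually captures each function in $M$;
a function dominating those in $M$;
a real outside all null sets coded in $M$;
a function eventually different from those in $M$, which makes $M\cap\omega^\omega$ meager.
Now use~\eqref{eq:book}, and for $i=1$ the characterization of $\addN$ by
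slaloms~\cite[Sec.~2.3]{BJ}. Finally, there are only $\lambda_5$ real names.
\end{proof}

\subsection{Automorphisms}

The \emph{support} $\supp(x)$ of a real name $x$ is the union of the supports of the
conditions in $x$. The support of a condition $p$ consists of the stages of all
$d\in\dom(p)$, together with the supports of the names $p(d)$.
So supports are countable subsets of $\delta$.

Let $\pi$ be a permutation of the coordinates that preserves stages and moves only finitely
many points. It acts on conditions and real names by the recursion
\[
(\pi p)(\pi d)=\pi(p(d)),\qquad \pi x=\{(\check n,\pi p):\,(\check n,p)\in x\}.
\]
(Coordinates are treated as atoms here, even if their labels are names.)
Note that $\pi x$ depends only on what $\pi$ does at the stages in $\supp(x)$.

\begin{lemma}\label{lem:auto}
Each such $\pi$ is an automorphism of every $P_\alpha$. It maps every $X_\alpha$ onto itself
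and preserves heads.
\end{lemma}

\begin{proof}
By induction; limit steps are clear. Assume that all such permutations are automorphisms of
$P_\alpha$, and let $a\in X_\alpha$. Then $\pi a$ is a name for a condition with the same head
as $a$. The orbit of $a$ is an element of $N_\alpha$. It has size ${<}\lambda_1$, since
$\supp(a)$ is countable and all $J_\xi$ have size ${<}\lambda_1$.
So $\pi a\in N_\alpha$ by~\eqref{eq:subset}, and thus $\pi a\in X_\alpha$.
The same holds for $\pi^{-1}$. Hence $\pi$ is a bijection of $P_{\alpha+1}$, and it preserves
the order by the induction hypothesis.
\end{proof}

We do not claim that $\pi$ preserves the names $\Xi_\alpha$ or $h_\alpha$.

\begin{definition}
For $i\in\{1,2\}$, a set $R\subseteq\delta$ is \emph{$i$-closed} if
$N_\alpha\cap\alpha\subseteq R$ for every $\alpha\in R$ of type ${\le}i$.
\end{definition}

As $\lambda_i$ is regular and uncountable, every subset of $\delta$ of size ${<}\lambda_i$ is
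contained in an $i$-closed set of size ${<}\lambda_i$. It follows that if
$\lambda_2\le\lambda_3$, then every subset of size ${<}\lambda_3$ is contained in a
$2$-closed set of size ${<}\lambda_3$.

\subsection{The copies of a condition, and their limit}

In this subsection we fix
\begin{itemize}
\item a set $R\subseteq\delta$ and some $\gamma\in\lambda_5\setminus R$,
\item a condition $p$ ready for $\gamma$, with $\dom(p)=\{d^0,\dots,d^{m-1}\}$, and an integer
$m^*$ larger than the numbers of all these coordinates.
\end{itemize}
If $t\in\omega^{<\omega}$ extends the trunk of $p(d_\gamma)$, then $p[t]\le p$ is the result of
replacing $p(d_\gamma)$ by $\check t$.

We now move the coordinates of $p$ outside of $R$ to new coordinates with matching labels.

\begin{definition}\label{def:copies}
Let $\bar t=(t_\ell)_{\ell\in\omega}$ be a recursive sequence of extensions of the trunk of
$p(d_\gamma)$. For each $\ell$ we define a permutation $\pi_\ell$, stage by stage.
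At stages in $R$ it is the identity. At a stage $\alpha\notin R$, it swaps each $d^i$ of
stage $\alpha$ with
\[
\Big(\alpha,\ \lab\big(\pi_\ell(p[t_\ell](d^i))\big),\ m^*+\ell m+i\Big),
\]
and fixes the other coordinates. (The label depends only on $\pi_\ell$ below $\alpha$.)
The \emph{copies of $p$ along $\bar t$} are the conditions $p_\ell=\pi_\ell(p[t_\ell])$.
For $d\in\dom(p)$ we write $b_{d,\ell}=p_\ell(\pi_\ell d)$.
\end{definition}

Each $\pi_\ell$ fixes the real names with support in $R$, and preserves the models $V_\xi$.
So we get:

\begin{fact}\label{fact:transfer}
Consider a statement about real names with support in $R$, ground model parameters and the
models $V_\xi$. If $p[t_\ell]$ forces it, then so does $p_\ell$.
\end{fact}

\begin{lemma}\label{lem:blind}
Let $d\in\dom(p)$ have stage $\alpha\in R$, and let $\bar b=(b_{d,\ell})_{\ell\in\omega}$.
\begin{enumerate}[(a)]
\item $\bar b\in N_\alpha$.
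\item If $\gamma\notin N_\alpha$, then $\bar b$ does not depend on $\bar t$.
\item If $N_\alpha\cap\alpha\subseteq R$, then $\bar b$ is constant with value $p(d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $b_{d,\ell}=\pi_\ell(p(d))$ and $\supp(p(d))\subseteq N_\alpha\cap\alpha$, which gives~(c).

For (a) and (b) we show the following by induction on $\beta\le\alpha$: if $x\in N_\alpha$ is a
real $P_\beta$-name, then $(\pi_\ell x)_{\ell\in\omega}$ is in $N_\alpha$, and it is independent
of $\bar t$ in case $\gamma\notin N_\alpha$.
Only the stages $\xi\in\supp(x)\setminus R$ that occur in $\dom(p)$ matter. There are finitely
many of them, and they lie in $N_\alpha\cap\beta$. By~\eqref{eq:subset},
$J_\xi\subseteq N_\alpha$. So it is enough to prove the two assertions for the sequence of labels
\[
\big(\lab(\pi_\ell(p[t_\ell](d')))\big)_{\ell\in\omega},
\]
for each $d'\in\dom(p)$ of such a stage $\xi$.
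\begin{itemize}
\item If $d'=d_\gamma$, this sequence is $\bar t$, which is recursive and hence in $N_\alpha$.
This case can only occur if $\gamma\in N_\alpha$.
\item If $\xi$ has type $1$, it is $(\pi_\ell(p(d')))_{\ell\in\omega}$.
Now $X_\xi\in N_\alpha$ has size ${<}\lambda_1$, so the $P_\xi$-name $p(d')$ is in $N_\alpha$,
and the induction hypothesis applies.
\item Otherwise it is constant, and its value is the trunk of $p(d')$.\qedhere
\end{itemize}
\end{proof}

In (b) we allow $\gamma\in N_\xi$ for stages $\xi\in N_\alpha$ of type $2$, $3$ or $4$.
The entries of the copies at such a stage may depend on $\bar t$, but their coordinates do not.
This is how we get around the obstacle described in the introduction.

\begin{lemma}\label{lem:main}
Assume that $R$ is $2$-closed, and fix $e\in\omega$ with $m\cdot2^{-e}\le\frac14$.
For each $\bar t$ there is a condition $q$, the \emph{limit of the copies}, whose domain
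consists of the $d\in\dom(p)$ with stage in $R$, such that:
\begin{enumerate}[(a)]
\item For all $\beta\le\delta$, $q\res\beta$ forces
$\hat\Xi_\beta(\{\ell:\,p_\ell\res\beta\in G_\beta\})\ge\frac12$.
In particular, $q$ forces that infinitely many $p_\ell$ are in $G_\delta$.
\item Let $d\in\dom(q)$ have stage $\alpha$. If $N_\alpha\cap\alpha\subseteq R$, then
$q(d)=p(d)$. If $\alpha$ has type $4$, then $q(d)$ is forced to be a $2^{-e}$-limit of
$(b_{d,\ell})_{\ell\in\omega}$ with respect to $\Xi_\alpha$.
\item If $\gamma\notin\bigcup_{\alpha\in R}N_\alpha$, then $q$ is the same for all $\bar t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d\in\dom(p)$ have stage $\alpha\in R$. If $(b_{d,\ell})_{\ell\in\omega}$ is constant, let
$q(d)$ be its value. Otherwise $\alpha$ has type $3$ or $4$, by Lemma~\ref{lem:blind}(c).
All $b_{d,\ell}$ have the same head, so Lemma~\ref{lem:limits} provides a name for a
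$2\loss(p(d))$-limit or a $2^{-e}$-limit, respectively, with a fixed head.
Both the sequence and $\Xi_\alpha$ are in $N_\alpha$, so there is such a name in $X_\alpha$.
Let $q(d)$ be the least one in a fixed well-order.
Now (b) and (c) follow from Lemma~\ref{lem:blind}.

For (a), assume $q\res\beta\in G_\beta$. For $d\in\dom(p)$ of stage $\alpha<\beta$, set
\[
Y_d=\{\ell:\,b_{d,\ell}\in G(\pi_\ell d)\}\in V_{\alpha+1}.
\]
If $\alpha\notin R$, then the coordinates $\pi_\ell d$ are pairwise distinct, and $\pi_\ell d$ has
the same label as $b_{d,\ell}$. So $w(h_\alpha(\pi_\ell d),b_{d,\ell})\ge1-\loss(p(d))$, and
Lemma~\ref{lem:extension}(a) applies. If $\alpha\in R$, then Lemma~\ref{lem:extension}(b)
applies. In both cases
\[
\hat\Xi_\beta(Y_d)=\hat\Xi_{\alpha+1}(Y_d)\ge1-2\loss(p(d))-2^{-e}.
\]
We have $p_\ell\res\beta\in G_\beta$ iff $\ell$ is in all these sets $Y_d$. Their intersection has
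measure at least $1-2\loss(p)-m\cdot2^{-e}\ge\frac12$.
\end{proof}

\section{Singular values on the left side}

\subsection{Dealing with $\nonM$, $\bb$ and $\addN$}

\begin{lemma}\label{lem:meager}
$P$ forces that for each meager set $Z\subseteq\omega^\omega$ there are fewer than $\lambda_4$
many $\gamma<\lambda_5$ with $c_\gamma\in Z$. Hence it forces $\nonM\le\lambda_4$ and
$\covM\ge\lambda_5$.
\end{lemma}

\begin{proof}
As $\cf(\lambda_4)>\omega$, it suffices to consider $Z=[T]$, where $T$ is a real name for a
nowhere dense subtree of $\omega^{<\omega}$. Let $R\supseteq\supp(T)$ be $2$-closed of size
${<}\lambda_2$. Since $\lambda_2\le\cf(\lambda_4)$, the set $W=R\cup\bigcup_{\alpha\in R}N_\alpha$
has size ${<}\lambda_4$. We claim that $c_\gamma\notin[T]$ is forced for all
$\gamma\in\lambda_5\setminus W$.

Otherwise some $p$ ready for $\gamma$ forces $c_\gamma\in[T]$. Let $s$ be the trunk of
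$p(d_\gamma)$. For $t\supseteq s$, consider the copies of $p$ along the constant sequence with
value $t$. As $p[t]$ forces $t\in T$, so do all these copies, by Fact~\ref{fact:transfer}.
So their limit $q$ forces $t\in T$, by Lemma~\ref{lem:main}(a).
But $q$ does not depend on $t$, by Lemma~\ref{lem:main}(c).
Thus $q$ forces that $T$ contains every extension of $s$, a contradiction.

Consequently $\{c_\gamma:\,\gamma<\lambda_4\}$ is nonmeager. And since $\lambda_4<\lambda_5$, fewer
than $\lambda_5$ meager sets cannot cover all the $c_\gamma$.
\end{proof}

\begin{lemma}\label{lem:b}
$P$ forces that $\{c_\gamma:\,\gamma<\lambda_2\}$ is unbounded, so $\bb\le\lambda_2$.
\end{lemma}

\begin{proof}
This is the argument of~\cite{KST}, with the copies as the $\Delta$-system.
Let $y$ be a real name for an element of $\omega^\omega$. Let $R\supseteq\supp(y)$ be $2$-closed of
size ${<}\lambda_2$, and pick $\gamma\in\lambda_2\setminus R$.
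Suppose that $p$ forces $c_\gamma(n)\le y(n)$ for all $n\ge n_0$. We may assume that $p$ is ready
for $\gamma$, and that the trunk $s$ of $p(d_\gamma)$ has length ${\ge}n_0$.
Take $t_\ell=s^\frown\ell$. Then $p_\ell$ forces $y(|s|)\ge\ell$.
This contradicts Lemma~\ref{lem:main}(a).
\end{proof}

For $\addN$ we use the following preservation theorem of Judah and Shelah~\cite{JS} and
Kamburelis~\cite{Ka}; see also~\cite[Sec.~6.4--6.5]{BJ} and~\cite[Sec.~2.1]{KST}.

\begin{fact}\label{fact:good}
Let $\lambda$ be regular and uncountable. Consider an FS ccc iteration that begins by adding at
least $\lambda$ Cohen reals. If each iterand is forced to have size ${<}\lambda$, to be
$\sigma$-centered, or to be equivalent to a subalgebra of the random algebra, then the iteration
forces $\addN\le\lambda$.
\end{fact}

\begin{lemma}\label{lem:add}
$P$ forces $\addN\le\lambda_1$.
\end{lemma}

\begin{proof}
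For type $0$, $Q_\alpha$ is Cohen forcing. For type $1$ it has size ${<}\lambda_1$.
For types $2$ and $4$ it is $\sigma$-centered, since $J_\alpha$ is countable.
For type $3$, we view $Q_\alpha$ as an FS iteration of length $\omega$ of the fixed forcing
$A_\alpha$. This forcing is equivalent to the algebra of Borel sets coded in
$N_\alpha[G_\alpha]$ modulo null sets, which is a subalgebra of the random algebra in every
further extension. So Fact~\ref{fact:good} applies.
\end{proof}

\subsection{Dealing with $\covN$, if $\lambda_2\le\lambda_3$}\label{ss:above}

Let $(U_{n,j})_{j\in\omega}$ list the clopen subsets of $2^\omega$ of measure $2^{-n-2}$,
recursively in $n$ and $j$. For $\gamma<\lambda_5$ set
\[
K_\gamma=2^\omega\setminus\bigcup_{n\in\omega}U_{n,c_\gamma(n)},
\]
and let $K^*_\gamma$ be the closure of $K_\gamma$ under finite changes. As
$\Leb(K_\gamma)\ge\frac12$, the complement of $K^*_\gamma$ is null.
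So $\covN\le\lambda_3$ follows from:
\begin{equation}\label{eq:few}
\text{For each $x\in2^\omega$ there are fewer than $\lambda_3$ many $\gamma$ with $x\in K^*_\gamma$.}
\end{equation}

The next lemma is the reason for using the intervals $I_k$: it applies to the reals and FAMs of
any extension.

\begin{lemma}\label{lem:spread}
Let $n\in\omega$ and $\theta=2^{-n-2}$. There is a recursive sequence $(j_\ell)_{\ell\in\omega}$ with
the following property, in every forcing extension.
If $\Xi$ is a FAM and $\hat\Xi(Y)\ge\frac12$, then only finitely many $y\in2^\omega$ satisfy
\begin{equation}\label{eq:rare}
\hat\Xi(\{\ell\in Y:\,y\in U_{n,j_\ell}\})\le\theta/4.
\end{equation}
\end{lemma}

\begin{proof}
For $k\ge n+2$, let $(\sigma_\ell)_{\ell\in I_k}$ list the permutations of the set of binary strings
of length $k$. For $\ell\in I_k$, let $U_{n,j_\ell}$ be the set of $y$ such that
$\sigma_\ell(y\res k)$ begins with $n+2$ zeros. The finitely many other $j_\ell$ are arbitrary.

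Set $E_y=\{\ell:\,y\in U_{n,j_\ell}\}$. If $y\ne z$, then $\fr_k(E_y)=\theta$ and
$\fr_k(E_y\cap E_z)\le\theta^2$ for all large $k$. Hence $\hat\Xi(E_y)=\theta$ and
$\hat\Xi(E_y\cap E_z)\le\theta^2$.
Suppose that $y_1,\dots,y_L$ are distinct and satisfy~\eqref{eq:rare}, and let
$f=\sum_i(\theta-1_{E_{y_i}})$. Then $\int f^2\,d\hat\Xi\le L\theta$, and
\[
\frac{L\theta}{2}-\frac{L\theta}{4}\ \le\ \int_Y f\,d\hat\Xi\ \le\ \sqrt{L\theta}
\]
by the Cauchy--Schwarz inequality. So $L\le16/\theta$.
\end{proof}

\begin{lemma}\label{lem:above}
If $\lambda_2\le\lambda_3$, then $P$ forces~\eqref{eq:few}.
\end{lemma}

\begin{proof}
We consider the least $\beta$ such that the given real is in $V_\beta$.
If $\gamma\ge\beta$, then $K^*_\gamma$ contains no real of $V_\beta$, by genericity of $c_\gamma$.
So fix $0<\beta<\delta$ and a real $P_\beta$-name $x$ for an element of $2^\omega$.
Say that $x$ is \emph{new} if it is in no $V_\xi$ with $\xi<\beta$.

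Choose a $2$-closed set $R\supseteq\supp(x)$ of size ${<}\lambda_3$. If $\beta=\alpha+1$, we also
require $\alpha\in R$, and moreover $N_\alpha\cap\alpha\subseteq R$ unless $\alpha$ has type $4$.
This is possible, since $|N_\alpha|<\lambda_3$ for the other types.
Let $\gamma\in(\beta\cap\lambda_5)\setminus R$. It suffices to show that $P_\beta$ forces:
if $x$ is new, then $x\notin K^*_\gamma$.

Suppose not. Then some $p\in P_\beta$, ready for $\gamma$, forces that $x$ is new and that
$x'\in K_\gamma$, where $x'$ is obtained from $x$ by flipping a fixed finite set of bits.
If $\beta$ is a successor, let $\alpha$ be its predecessor. Otherwise choose $\alpha<\beta$ with
$p\in P_\alpha$.

\textbf{Step 1:} We take the limit. Let $s$ be the trunk of $p(d_\gamma)$, let $n=|s|$, and let
$\theta$ and $(j_\ell)_{\ell\in\omega}$ be as in Lemma~\ref{lem:spread}.
Let $p_\ell$ be the copies of $p$ along $t_\ell=s^\frown j_\ell$. Let $q$ be their limit, for an $e$
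with $|\dom(p)|\cdot2^{-e}\le\theta/4$. All these conditions are in $P_\beta$.
By Fact~\ref{fact:transfer}, $p_\ell$ forces that $x$ is new and that $x'\notin U_{n,j_\ell}$.
So $q$ also forces that $x$ is new.

From now on we work in $V_\alpha$, where $q\res\alpha\in G_\alpha$. The set
$Y=\{\ell:\,p_\ell\res\alpha\in G_\alpha\}$ satisfies $\hat\Xi_\alpha(Y)\ge\frac12$.
For $r$ in the quotient $P_\beta/G_\alpha$, let
\[
F(r)=\{y\in2^\omega:\ (\forall k)\ r\nVdash x'\res k\ne y\res k\}.
\]
This set is compact and nonempty, and it shrinks when $r$ is strengthened. Moreover
\begin{equation}\label{eq:miss}
F(p_\ell)\cap U_{n,j_\ell}=\emptyset\quad\text{for }\ell\in Y.
\end{equation}
The set $F(q)$ is infinite, as otherwise $q$ would force $x'\in V_\alpha$.
We will find infinitely many $y$ satisfying~\eqref{eq:rare} for $\Xi_\alpha$ and $Y$, which
contradicts Lemma~\ref{lem:spread}.

\textbf{Step 2:} Assume that $\beta$ is a limit, or that $\beta=\alpha+1$ and $\alpha$ does not have
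type~$4$. Then $q$ and all $p_\ell$ have the same entries from stage $\alpha$ on: there are none in
the limit case, and otherwise we use Lemmas~\ref{lem:blind}(c) and~\ref{lem:main}(b).
So $F(p_\ell)=F(q)$ for $\ell\in Y$. By~\eqref{eq:miss}, every $y\in F(q)$ satisfies~\eqref{eq:rare}.

\textbf{Step 3:} Assume that $\beta=\alpha+1$ and $\alpha$ has type $4$. We identify the quotient with
$Q_\alpha$. For $r\le q$, let $D_r$ be the set of $r'\le r$ with the same domain and the same trunks
as $r$. This set is directed, so by compactness we can pick $y_r\in\bigcap_{r'\in D_r}F(r')$.

By Lemma~\ref{lem:main}(b) and the choice of $e$, the following holds for all $\ell$ outside a set of
$\hat\Xi_\alpha$-measure ${\le}\theta/4$: we have $w(r(d),b_{d,\ell})=1$ for every $d\in\dom(p)$ of stage
$\alpha$. If such an $\ell$ is in $Y$, then some $r'\in D_r$ is below $p_\ell$. So $y_r\in F(p_\ell)$,
and $y_r\notin U_{n,j_\ell}$ by~\eqref{eq:miss}. Hence $y_r$ satisfies~\eqref{eq:rare}.
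Finally, the points $y_r$ for $r\le q$ are dense in $F(q)$, so there are infinitely many of them.
\end{proof}

\subsection{Dealing with $\covN$, if $\lambda_1\le\cf(\lambda_3)$}

If $\lambda_3<\lambda_2$, then $2$-closed sets are too large for our purpose, and
Lemma~\ref{lem:main} is of no use. Instead we work with finitely many copies, and use that Hechler
forcing is $\sigma$-centered.

\begin{lemma}\label{lem:below}
If $\lambda_1\le\cf(\lambda_3)$, then $P$ forces~\eqref{eq:few}.
\end{lemma}

\begin{proof}
Let $x$ be a real name for an element of $2^\omega$, and let $R\supseteq\supp(x)$ be $1$-closed of size
${<}\lambda_1$. Then $W=R\cup\bigcup_{\alpha\in R\cap S^3}N_\alpha$ has size ${<}\lambda_3$.
Let $\gamma\in\lambda_5\setminus W$. Suppose that some $p$, ready for $\gamma$, forces
$x'\in K_\gamma$, where $x'$ is obtained from $x$ by flipping a fixed finite set of bits.

Let $s$ be the trunk of $p(d_\gamma)$ and $n=|s|$. Choose a finite set $T$ of extensions of $s$ of
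length $n+1$, such that the sets $U_{n,t(n)}$ for $t\in T$ cover $2^\omega$.
Write $\pi^t_\ell$, $p^t_\ell$ and $b^t_{d,\ell}$ for the objects of Definition~\ref{def:copies} that
belong to the constant sequence with value $t$. So $p^t_\ell$ forces $x'\notin U_{n,t(n)}$.
Fix an integer $L\ge1$ that exceeds $|T|/\epsilon^2$ for every nonzero loss $\epsilon$ of an entry of $p$.

For $d\in\dom(p)$ of stage $\alpha$, say that a condition $r$ \emph{satisfies} $(d,t,\ell)$ if
$\pi^t_\ell d\in\dom(r)$ and $r\res\alpha\Vdash r(\pi^t_\ell d)\le b^t_{d,\ell}$.
We will find $r$ such that
\begin{equation}\label{eq:most}
\parbox{0.8\textwidth}{for all $d\in\dom(p)$ and $t\in T$, there are at most $2\loss(p(d))\cdot L$ many
$\ell<L$ such that $r$ does not satisfy $(d,t,\ell)$.}
\end{equation}
As $2\loss(p)<1$, there is then for each $t\in T$ some $\ell$ with $r\le p^t_\ell$.
So $r$ forces that $x'$ is in none of the sets $U_{n,t(n)}$, which is absurd.

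We go through the stages $\alpha$ occurring in $\dom(p)$ in increasing order. At each of them we work
in $V_\alpha$, below the condition built so far, and choose the entries of stage $\alpha$.
Then we strengthen that condition in $P_\alpha$, to decide names in $X_\alpha$ for the chosen entries
and to force the relevant inequalities. Different $d$ involve disjoint sets of coordinates
$\pi^t_\ell d$, so we can treat each $d$ of stage $\alpha$ separately.
\begin{itemize}
\item Assume $\alpha\notin S^3$. The conditions $b^t_{d,\ell}$ that belong to one and the same coordinate
have the same label. (For $\alpha\in R$ of type ${\le}1$, use Lemma~\ref{lem:blind}(c).)
So they are equal for types $0$ and $1$, and have the same trunk for types $2$ and $4$.
We take a common extension at each coordinate.
\end{itemize}
In the remaining cases $\alpha\in S^3$. Let $(u,\epsilon)$ be the head of $p(d)$.
\begin{itemize}
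\item Assume $\alpha\in R$. The only coordinate involved is $d$. Since $\gamma\notin N_\alpha$, the condition
$b^t_{d,\ell}$ does not depend on $t$, by Lemma~\ref{lem:blind}(b).
Applying~\eqref{eq:weight} to $a=(u,\frac12,[u])$, we get a condition below $b^t_{d,\ell}$ for at
least $(1-\epsilon)L$ many $\ell<L$.
\item Assume $\alpha\notin R$. Then $\pi^t_\ell d$ does not depend on $t$, and different $\ell$ give
different coordinates. Let $B^t_\ell$ be the Borel set of $b^t_{d,\ell}$. Choose points $z_\ell\in[u]$ for
$\ell<L$, independently and uniformly. For fixed $t$, the number of $\ell$ with $z_\ell\notin B^t_\ell$ has
mean ${\le}\epsilon L$ and variance ${\le}L$. By Chebyshev's inequality, it exceeds $2\epsilon L$ with
probability at most $1/(\epsilon^2L)<1/|T|$. So with positive probability it is ${\le}2\epsilon L$ for all
$t\in T$. Almost surely, each $z_\ell$ lies in a non-null piece of the partition of $[u]$ generated by the
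sets $B^t_\ell$, $t\in T$. Fix points with both properties, and at the $\ell$-th coordinate take a condition
of $A_\alpha$ inside the piece of $z_\ell$.
\end{itemize}
This gives~\eqref{eq:most}.
\end{proof}

\subsection{The possible values}

\begin{theorem}\label{thm:main}
Let $\lambda_1,\dots,\lambda_5$ be uncountable cardinals such that
\begin{enumerate}[(a)]
\item $\lambda_1$ and $\lambda_2$ are regular, and $\lambda_1\le\lambda_2\le\cf(\lambda_4)$,
\item $\lambda_1\le\lambda_3\le\lambda_4<\lambda_5=\lambda_5^{<\lambda_4}$, and
\item $\lambda_2\le\lambda_3$ or $\lambda_1\le\cf(\lambda_3)$.
\end{enumerate}
Then some FS ccc iteration forces
\begin{multline*}
\addN=\lambda_1,\quad\addM=\bb=\lambda_2,\quad\covN=\lambda_3,\\
\nonM=\lambda_4,\quad\covM=\cont=\lambda_5.
\end{multline*}
\end{theorem}

\begin{proof}
Use the forcing $P$ of Construction~\ref{constr}. Lemma~\ref{lem:large} gives the lower bounds on the
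left side, and $\cont\le\lambda_5$. Lemma~\ref{lem:meager} gives $\nonM\le\lambda_4$ and
$\covM\ge\lambda_5$. Lemmas~\ref{lem:b} and~\ref{lem:add} give $\bb\le\lambda_2$ and $\addN\le\lambda_1$.
By (c), one of Lemmas~\ref{lem:above} and~\ref{lem:below} applies, so $\covN\le\lambda_3$.
Finally, $\addM=\min(\bb,\covM)=\lambda_2$.
\end{proof}

Under GCH we can take $\lambda_1=\aleph_2$, $\lambda_2=\aleph_3$, $\lambda_3=\aleph_\omega$,
$\lambda_4=\aleph_{\omega_3}$ and $\lambda_5=\lambda_4^+$. This one model answers both Question~12.2 and
Question~12.3 of~\cite{CMU}. With $\lambda_1=\lambda_2=\lambda_3=\aleph_1$ we get
$\nonM=\aleph_{\omega_1}<\covM$, which is the least singular value allowed by (Z1).

\begin{corollary}\label{cor:all}
Assume GCH. For uncountable cardinals $\lambda_2,\dots,\lambda_5$ with $\lambda_4<\lambda_5$, the following
are equivalent:
\begin{enumerate}[(i)]
\item In some cofinality preserving extension, $\bb=\lambda_2$, $\covN=\lambda_3$, $\nonM=\lambda_4$ and
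$\covM=\cont=\lambda_5$.
\item $\lambda_2$ is regular, $\lambda_2\le\cf(\lambda_4)$, $\lambda_3\le\lambda_4\le\cf(\lambda_5)$, and if
$\lambda_3\le\lambda_2$ then $\cf(\lambda_3)>\omega$.
\end{enumerate}
\end{corollary}

\begin{proof}
In an extension as in (i) we have $\addM=\bb$, so (ii) follows from the diagram and (Z1)--(Z3).
Conversely, (ii) and GCH imply $\lambda_5^{<\lambda_4}=\lambda_5$, and we can apply Theorem~\ref{thm:main}
with $\lambda_1=\aleph_1$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} also gives every possible value of $\addN$ as long as $\bb\le\covN$.
What it leaves open is whether $\omega<\cf(\covN)<\addN$ is consistent with $\covN<\bb$.
In that situation the set $W$ in the proof of Lemma~\ref{lem:below} can have size $\lambda_3$.
\end{remark}

\end{document}
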